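\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[Riesz transform of Schr\"odinger operators]{A short proof of the sharp range for the Riesz transform of a Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devyver proved that, on a large class of manifolds, the Riesz transform $d(\Delta+\V)^{-1/2}$ of a non-zero subcritical potential which is small at infinity is bounded on $L^p$ exactly when $p$ lies below the parabolic dimension. We give a short proof, under slightly weaker hypotheses. It rests on an elementary inequality for positive operators and needs no estimate of the heat kernel of $\Delta+\V$. The same inequality leads to a direct proof of Devyver's Gaussian estimates for that kernel.
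\end{abstract}

\maketitle

\section{Introduction}

This article is about the operator $L=\Delta+\V$ on a doubling manifold whose heat kernel has Gaussian upper bounds. The potential $\V$ may change sign, and is subcritical and small at infinity. Sufficient conditions for the $L^p$ boundedness of $dL^{-1/2}$ in this setting were given by Assaad and Ouhabaz \cite{AO}. Guillarmou and Hassell \cite{GuH} found the exact range of $p$ on asymptotically conic manifolds, and Chen, Magniez and Ouhabaz \cite{CMO} obtained an obstruction above the doubling exponent. The general answer is due to Devyver \cite[Theorem 7.8]{D}: the range is $(1,\kappa)$, where $\kappa$ is the parabolic dimension. Our purpose is to give a short proof of this result (Theorem \ref{main}).

The proof in \cite{D} first constructs a solution of $Lh=0$ comparable to $1$, and derives Gaussian bounds for $e^{-tL}$ by a Doob transform and Faber--Krahn inequalities. Boundedness for $p<\kappa$ is then obtained by adapting \cite{AO}. Unboundedness for $p\geq\kappa$ is deduced from an estimate for a corrected Riesz transform. That estimate requires weighted gradient bounds for the heat semigroup, integrability of $dh$, a local Riesz transform, and an extension of the perturbation theorem of Coulhon and Dungey \cite{CD}.

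We use none of these steps. Subcriticality enters through a single absorption argument (Proposition \ref{absorb}), which bounds $|\V|^{\theta}L^{-1}|\V|^{1-\theta}$ on $L^p$ for $\theta=\max(\frac12,\frac1p)$. The resolvent formula for $I-\Delta^{1/2}L^{-1/2}$ then converges in operator norm for all $p\in(1,\kappa)$, so the range $p<2$ needs no separate treatment. The negative half of the theorem follows from the positive half. Indeed, $T=dL^{-1/2}$ satisfies
$$dL^{-1}(\V\varphi)=(I-TT^*)\,d\varphi,\qquad\varphi\in C_0^\infty(M).$$
If $T$ were bounded on $L^\kappa$, the cut-off functions given by $\kappa$-parabolicity would make $L^{-1}\V$ constant, and this forces $\V=0$.

The other main result of \cite{D} is the Gaussian estimate for $e^{-tL}$ itself, which extends work of Grigor'yan \cite{G} and Takeda \cite{T}; see also Coulhon, Devyver and Sikora \cite{CDS}. We deduce it from Proposition \ref{absorb} and Jensen's inequality (Theorem \ref{heat}). The corrected Riesz inequality and the characterization of $p$-hyperbolicity in \cite{D} are neither used nor reproved here.

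Several ideas are borrowed. Comparing two square roots through their resolvents, with the potential split into two factors, follows \cite{AO}; compare \cite{CD}. In \cite{AO} the input is an estimate on the perturbed semigroup, which Proposition \ref{absorb} replaces. That proposition is an $L^p$ operator form of the splitting used to prove the gauge theorem \cite{CZ,Ch}. The use of parabolic cut-offs together with bounds on both $L^p$ and $L^{p'}$ is modelled on Carron's argument for manifolds with several ends \cite[Theorem C]{Ca}. In Section 4, convexity with respect to the potential is classical (see \cite{S,LS}), and the self-improvement step is a weighted version of Coulhon's extrapolation argument \cite{C}.

\medskip

Section 2 collects the standard facts that we use. Section 3 contains the absorption argument, and Section 4 applies it to the heat kernel. Section 5 turns the hypotheses on $M$ and $\V$ into an estimate for the free semigroup, and Section 6 proves the main theorem. The last two sections do not depend on Section 4.

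\section{Preliminaries}

{\em Notation:} $f\lesssim g$ means $f\leq Cg$, and $p'$ is the exponent conjugate to $p$. In a product of operators, a function stands for multiplication by that function. Thus $GW$ is an operator, while $G(W)$ is the image of $W$ under $G$. Inequalities between operators are inequalities between their kernels. The operator norm on $L^p$ is $\|\cdot\|_{p,p}$; for $p=\infty$ we use the supremum norm. An operator on $L^2$ is called bounded on $L^p$ if it is bounded on $L^2\cap L^p$ for the $L^p$ norm.

\subsection{The manifold and its Laplacian}

Let $M$ be a complete, connected, non-compact Riemannian manifold of dimension $N$, with a measure $\mu$ of smooth positive density. Let $\Delta=d^*d\geq0$, let $p_t$ be its heat kernel, and put $V(x,r)=\mu(B(x,r))$. We write the doubling property in the form
\begin{equation}\label{D}\tag{$D$}
\Big(\frac rs\Big)^{\nu'}\lesssim\frac{V(x,r)}{V(x,s)}\lesssim\Big(\frac rs\Big)^{\nu},\qquad x\in M,\ r\geq s>0,
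\end{equation}
with fixed exponents $0<\nu'\leq\nu$. It implies $\nu\geq N$, $\mu(M)=\infty$, and
\begin{equation}\label{centres}
V(x,r)\lesssim\big(1+d(x,y)/r\big)^\nu\,V(y,r).
\end{equation}
The Gaussian upper estimate is
\begin{equation}\label{UE}\tag{$UE$}
p_t(x,y)\lesssim V(x,\sqrt t)^{-1}e^{-c\,d^2(x,y)/t},\qquad x,y\in M,\ t>0.
\end{equation}
We call $(LE)$ the reverse inequality, with a possibly different $c$. We denote by $(P)$ the Poincar\'e inequality $\int_B|u-u_B|^2\lesssim r^2\int_B|du|^2$ for all balls $B=B(x,r)$.

We quote three classical results, all about $\Delta$ alone.
\begin{itemize}
\item[(a)] For $1<p<\infty$ the heat semigroup is bounded analytic on $L^p$ \cite{St}, so that $\|\Delta^{1/2}e^{-t\Delta}\|_{p,p}\lesssim t^{-1/2}$.
\item[(b)] Under \eqref{D} and \eqref{UE}, $d\Delta^{-1/2}$ is bounded on $L^p$ for $1<p\leq2$ \cite{CDu}. (These hypotheses were recently removed in \cite{CJLL}, which we do not need.)
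\item[(c)] \eqref{D} and $(P)$ imply $(LE)$ \cite[Theorem 5.4.12]{SC}. This is used only for the lower bound in Theorem \ref{heat}.
\end{itemize}

The capacity $\mathrm{Cap}_p(B)$ is the infimum of $\|du\|_p^p$ over compactly supported Lipschitz functions with $u\geq1$ on $B$. The manifold is {\em $p$-parabolic} if all balls have zero $p$-capacity. Equivalently, there are $\varphi_k\in C_0^\infty(M)$ with
\begin{equation}\label{cutoff}
0\leq\varphi_k\leq1,\qquad\varphi_k\to1\ \text{pointwise},\qquad\|d\varphi_k\|_p\to0.
\end{equation}
The {\em parabolic dimension} $\kappa$ is the infimum of such $p>1$. As in \cite{D}, $M$ is {\em $p$-regular} if $\mathrm{Cap}_p(B(x,r))\gtrsim r^{-p}V(x,r)$ for all $x\in M$ and $r>0$.

\subsection{Schr\"odinger operators and their Green operators}

A {\em potential} is a real function $U=U_+-U_-$ in $L^s_{loc}$, for some $s\geq1$ with $s>N/2$. Set
$$p_t^U(x,y)=p_t(x,y)\,\mathbf E^t_{x,y}\exp\Big(-\int_0^tU(X_\tau)\,d\tau\Big)\in(0,\infty],$$
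where $X$ is the Brownian bridge from $x$ to $y$. These kernels are symmetric, obey the semigroup law, and decrease when $U$ increases. If the quadratic form of $\Delta+U$ is non-negative on $C_0^\infty(M)$, then $p_t^U$ is the heat kernel of the Friedrichs extension. This is the Feynman--Kac formula, applied on an exhaustion of $M$ and followed by monotone convergence.

Let $G^U$ be the operator with kernel $\int_0^\infty p^U_t\,dt$, and let $G=G^0$. The potential $U$ is {\em subcritical} if $\Delta+U\geq0$ and this kernel, the minimal Green function, is finite off the diagonal. The manifold is {\em non-parabolic} if $0$ is subcritical. For subcritical $U$, local elliptic regularity gives:
\begin{equation}\label{local}
G^U(f)\ \text{is locally bounded for every compactly supported potential }f.
\end{equation}

For all potentials $U$ and $W$ with $W\geq0$, we have
\begin{gather}
(p_t^U/p_t)^r\leq p_t^{rU}/p_t\qquad\text{if }r\geq1\text{ or }r\leq0,\label{jensen}\\
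G^{U-W}=\sum_{j\geq0}(G^UW)^jG^U,\label{series}\\
\int_Mp_t^U(x,y)\,d\mu(y)\leq1+G^U(U_-)(x).\label{mass}
\end{gather}
The first is Jensen's inequality. For the second, expand $\exp\int_0^tW(X_\tau)\,d\tau$ in a power series and use the Markov property; all terms are non-negative. For the third, put $A_t=\int_0^tU(X_\tau)\,d\tau$ along Brownian motion started at $x$, and take expectations in $e^{-A_t}\leq1+\int_0^te^{-A_\tau}U_-(X_\tau)\,d\tau$.

\section{Perturbation result for Green operators}

The following proposition turns the local information \eqref{local} into a global bound.

\begin{Pro}\label{absorb}
Let $1\leq p\leq\infty$, let $\V$ be a potential, and let $a,b\geq0$ be measurable functions with $\V_-\leq ab$. Put
$$K=aGb,\qquad S=aG^{\V}b.$$
Let $\chi$ be the indicator function of a measurable set, and $\bar\chi=1-\chi$. If $K$ and $\chi S\chi$ are bounded on $L^p$ and $\eta=\|\bar\chi K\bar\chi\|_{p,p}<1$, then $S$ is bounded on $L^p$.
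\end{Pro}

\begin{proof}
Let $H=G^{\V_+}\leq G$. By \eqref{series}, the operators $S_n=a\sum_{j=0}^n(H\V_-)^jHb$ increase to $S$. We have $S_0\leq K$, and splitting off the first or the last factor of each term gives
$$S_n\leq S_{n+1}\leq K+KS_n,\qquad S_n\leq S_{n+1}\leq K+S_nK.$$
In particular each $S_n$ is bounded, by induction. Inserting $1=\chi+\bar\chi$ between $S_n$ and $K$, we get
\begin{align*}
S_n\bar\chi&\leq K+(S_n\chi)K+(S_n\bar\chi)(\bar\chi K\bar\chi),\\
\bar\chi S_n\chi&\leq K+K(\chi S_n\chi)+(\bar\chi K\bar\chi)(\bar\chi S_n\chi).
\end{align*}
Take norms on $L^p$ and absorb the last term of each line. With $C=\|K\|/(1-\eta)$, this gives
$$\|S_n\bar\chi\|\leq C\big(1+\|S_n\chi\|\big),\qquad\|\bar\chi S_n\chi\|\leq C\big(1+\|\chi S_n\chi\|\big).$$
Hence $1+\|S_n\|\leq(1+C)^2(1+\|\chi S\chi\|)$ for all $n$, and monotone convergence concludes.
\end{proof}

\section{Heat kernel estimates}

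The next statement contains \cite[Theorem 4.1]{D}, where \eqref{Kato} is called $(K^\infty,1)$. That the upper bound needs no condition on $\V_+$ is known from \cite{CDS}.

\begin{Thm}\label{heat}
Suppose that $M$ is non-parabolic and satisfies \eqref{D} and \eqref{UE}. Let $\V$ be subcritical, and suppose that for some relatively compact open set $\Omega$,
\begin{equation}\label{Kato}
\sup_{M\setminus\Omega}G(\mathbf 1_{M\setminus\Omega}\V_-)<1.
\end{equation}
Then $p_t^{\V}$ satisfies \eqref{UE}. If in addition $(P)$ holds and $G(\V_+)$ is bounded, then $p_t^{\V}$ satisfies $(LE)$.
\end{Thm}

We begin with a criterion for the upper bound.

\begin{Lem}\label{gauss}
Under \eqref{D} and \eqref{UE}, if $U$ is a potential and $G^U(U_-)$ is bounded, then $p_t^U$ satisfies \eqref{UE}.
\end{Lem}

\begin{proof}
Let $m=\sup G^U(U_-)$. Choose $\varepsilon\in(0,1]$ with $\varepsilon m\leq\frac12$, and put $r=\sqrt{1+\varepsilon}\in(1,2)$. Since $r^2U\geq U-\varepsilon U_-$, \eqref{series} gives $G^{r^2U}(U_-)\leq\sum_j\varepsilon^jm^{j+1}\leq2m$. By \eqref{mass},
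\begin{equation}\label{mass2}
\int_Mp_t^{r^2U}(x,y)\,d\mu(y)\leq1+4m.
\end{equation}

For $k\geq1$, let $Z=\max(rU,-k)$ and
$$C_k=\sup\{V(x,\sqrt t)\,p_t^Z(x,x):x\in M,\ 0<t\leq k\}.$$
This is finite because $p_t^Z\leq e^{kt}p_t$. The implicit constants below do not depend on $k$. For $t\leq k$, the semigroup law, the Cauchy--Schwarz inequality and \eqref{centres} give
\begin{equation}\label{poly}
p_t^Z(x,y)\leq\sqrt{p_t^Z(x,x)\,p_t^Z(y,y)}\lesssim\frac{C_k}{V(x,\sqrt t)}\Big(1+\frac{d(x,y)}{\sqrt t}\Big)^{\nu/2}.
\end{equation}
By \eqref{jensen}, $(p_t^Z)^r\leq(p_t)^{r-1}p_t^{r^2U}$. Multiply this by \eqref{poly} raised to the power $2-r$. The Gaussian factor in $(p_t)^{r-1}$ absorbs the polynomial one, so
$$p_t^Z(x,y)^2\lesssim C_k^{2-r}\,V(x,\sqrt t)^{-1}\,p_t^{r^2U}(x,y).$$
Integrating in $y$ and using \eqref{mass2}, we find $p_{2t}^Z(x,x)\lesssim C_k^{2-r}V(x,\sqrt t)^{-1}$. By doubling, $C_k\lesssim C_k^{2-r}$, and so $\sup_kC_k<\infty$.

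Letting $k\to\infty$, we obtain the bound \eqref{poly} for $p_t^{rU}$, for all $t>0$ and with a fixed constant. Inserting it in $(p_t^U)^r\leq(p_t)^{r-1}p_t^{rU}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
Take $p=\infty$, $a=1$, $b=\V_-$ and $\chi=\mathbf 1_\Omega$ in Proposition \ref{absorb}. Then $\eta<1$ by \eqref{Kato}, and $\chi S\chi$ is bounded by \eqref{local}. The maximum principle states that $\sup_MG(f)=\sup_{\{f>0\}}G(f)$ for $f\geq0$. Applied to $\chi\V_-$ and $\bar\chi\V_-$, together with \eqref{local} and \eqref{Kato}, it shows that $K$ is bounded. Hence $G^{\V}(\V_-)$ is bounded, and Lemma \ref{gauss} gives the upper estimate.

For the lower estimate, let $W=\V_+$ and choose $\varepsilon>0$ with $G(\varepsilon W)\leq\frac12$. By \eqref{series}, $G^{-\varepsilon W}(\varepsilon W)\leq1$, so $p_t^{-\varepsilon W}$ satisfies \eqref{UE} by Lemma \ref{gauss}. By \eqref{jensen} and (c),
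$$(p_t^W/p_t)^{-\varepsilon}\leq p_t^{-\varepsilon W}/p_t\lesssim e^{Cd^2(x,y)/t}.$$
Thus $p_t^{\V}\geq p_t^W\gtrsim e^{-Cd^2(x,y)/(\varepsilon t)}p_t$, and we apply (c) once more.
\end{proof}

\section{Volume growth and weighted spaces}

We need only the easy direction of the link between capacity and volume.

\begin{Lem}\label{volume}
If $M$ satisfies \eqref{D} and is $m$-regular, then $V(x,r)\gtrsim r^mV(x,1)$ for all $x\in M$ and $r\geq1$. In particular $m\leq\nu$.
\end{Lem}

\begin{proof}
The test function $\min\big(1,(2-d(x,\cdot)/r)_+\big)$ gives
$$V(x,1)\lesssim\mathrm{Cap}_m(B(x,1))\leq r^{-m}V(x,2r)\lesssim r^{-m}V(x,r).$$
Comparing with \eqref{D} as $r\to\infty$ yields $m\leq\nu$.
\end{proof}

Let $L^r_V=L^r(M,d\mu(x)/V(x,1))$. Fix $\varepsilon\in(0,\nu'/2)$ and put
$$\|W\|_*=\|W\|_{L_V^{\nu'/2-\varepsilon}}+\|W\|_{L_V^{\nu/2+\varepsilon}}.$$
By H\"older's inequality, $\|W\|_{L^r_V}\leq\|W\|_*$ for all $r$ between these two exponents.

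\begin{Lem}\label{free}
Assume \eqref{D} and \eqref{UE}, that $\kappa>2$, and that $M$ is $m$-regular for all $m<\kappa$ close to $\kappa$. Let $1\leq p<\kappa$ and $\theta=\max(\frac12,\frac1p)$. There is $\delta>0$ such that, with $\omega(t)=t^{-1}\min(t,t^{-1})^\delta$, for all $W\geq0$ and $t>0$,
\begin{gather}
\|W^\theta e^{-t\Delta}\|_{p,p}\lesssim\big(\|W\|_*\,\omega(t)\big)^\theta,\quad
\|e^{-t\Delta}W^{1-\theta}\|_{p,p}\lesssim\big(\|W\|_*\,\omega(t)\big)^{1-\theta},\label{halves}\\
\|W^\theta GW^{1-\theta}\|_{p,p}\lesssim\|W\|_*.\label{BS}
\end{gather}
Here $W^0=1$.
\end{Lem}

\begin{proof}
Let $q=\max(1,\frac p2,\frac{\nu'}2-\varepsilon)$, so that $2q<\max(\kappa,\nu')$. By Lemma \ref{volume} or by \eqref{D}, there is $m\in(2q,\nu]$ with $V(y,\sqrt t)\gtrsim t^{m/2}V(y,1)$ for $t\geq1$. For $t\leq1$, \eqref{D} gives $V(y,\sqrt t)\gtrsim t^{\nu/2}V(y,1)$.

Let $0<\alpha\leq q\leq r$. The kernel $p_t$ is symmetric and has mass at most $1$, so H\"older's inequality and \eqref{UE} give
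$$\|e^{-t\Delta}(W^\alpha)\|_\infty^{1/\alpha}\leq\|e^{-t\Delta}(W^r)\|_\infty^{1/r}\lesssim\Big(\int_M\frac{W(y)^r}{V(y,\sqrt t)}\,d\mu(y)\Big)^{1/r}.$$
For $t\geq1$, the choice $r=q$ bounds this by $Ct^{-m/(2q)}\|W\|_*$. For $t\leq1$, the choice $r=\frac\nu2+\varepsilon$ bounds it by $Ct^{-\nu/(\nu+2\varepsilon)}\|W\|_*$. Both are at most $C\|W\|_*\,\omega(t)$ if $\delta$ is small. Now
$$\int_MW^{\theta p}|e^{-t\Delta}f|^p\leq\int_MW^{\theta p}\,e^{-t\Delta}(|f|^p)\leq\|e^{-t\Delta}(W^{\theta p})\|_\infty\|f\|_p^p.$$
As $\theta p\leq q$, this proves the first estimate in \eqref{halves}. The second is trivial if $p=1$. If $p>1$, it is dual to the same estimate with $(1-\theta,p')$ in place of $(\theta,p)$, which holds because $(1-\theta)p'\leq1\leq q$. Finally, \eqref{BS} follows from \eqref{halves}, since $G=2\int_0^\infty e^{-t\Delta}e^{-t\Delta}\,dt$ and $\omega$ is integrable.
\end{proof}

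\section{Riesz transform with potential}

In this section $\mu$ is the Riemannian measure.

\begin{Thm}\label{main}
Suppose that $M$ satisfies \eqref{D} and \eqref{UE}, has parabolic dimension $\kappa>2$, is $\kappa$-parabolic, and is $m$-regular for all $m<\kappa$ close to $\kappa$. Suppose that $d\Delta^{-1/2}$ is bounded on $L^p$ for $2<p<\kappa$. Let $\V\not\equiv0$ be a subcritical potential in $L_V^{\nu'/2-\varepsilon}\cap L_V^{\nu/2+\varepsilon}$. Then, for $1<p<\infty$,
$$d(\Delta+\V)^{-1/2}\ \text{is bounded on }L^p\quad\Longleftrightarrow\quad p<\kappa.$$
\end{Thm}

\begin{Rem}
This contains \cite[Theorem 7.8]{D}. There $d\Delta^{-1/2}$ is assumed bounded on $L^{p_0}$ for some $p_0>\nu$, which implies our hypothesis by interpolation, since $\kappa\leq\nu$ by Lemma \ref{volume}. The local Poincar\'e inequalities assumed there are not needed. The condition $\V\not\equiv0$ is clearly necessary, and enters \cite{D} through its Corollary 7.2.
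\end{Rem}

From now on we work under these hypotheses, with $L=\Delta+\V$, $W=|\V|$ and $R=G^{\V}$. Given $p\in[1,\kappa)$, we take $\theta$ and $\omega$ from Lemma \ref{free}. Implicit constants may depend on $\V$ and $p$.

\begin{Lem}\label{green}
For $1\leq p<\kappa$, the operator $W^\theta RW^{1-\theta}$ is bounded on $L^p$. Moreover, $G(W)$ and $R(W)$ belong to $L^\infty$.
\end{Lem}

\begin{proof}
Apply Proposition \ref{absorb} with $a=W^\theta$, $b=W^{1-\theta}$, and $\chi$ the indicator function of $B(o,k)\cap\{W\leq k\}$, where $o\in M$ is fixed. By \eqref{BS}, $K$ is bounded and $\|\bar\chi K\bar\chi\|_{p,p}\lesssim\|\bar\chi W\|_*$. By dominated convergence, $\eta<1$ for large $k$. Next, $\chi S\chi\leq k\,\chi R\chi$. The kernel of $\chi R\chi$ is symmetric and has bounded row integrals by \eqref{local}, so $\chi S\chi$ is bounded on $L^p$ by Schur's test. This proves the first assertion. The second is dual to the boundedness of $WG$ and $WR$ on $L^1$.
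\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Step 1: the resolvents.} By \eqref{halves} with $p=2$,
$$\|W^{1/2}(\Delta+\lambda)^{-1/2}\|_{2,2}\lesssim\int_0^\infty e^{-\lambda t}\big(t\omega(t)\big)^{1/2}\,\frac{dt}t\longrightarrow0\qquad(\lambda\to\infty).$$
So $W$ has relative form bound zero. Consequently $L^{1/2}$ has the same domain $H^1$ as $\Delta^{1/2}$, with an equivalent graph norm, and multiplication by $\V$ maps $H^1$ to its dual $H^{-1}$. For $\lambda>0$, let $G_\lambda=(\Delta+\lambda)^{-1}$ and $R_\lambda=(L+\lambda)^{-1}$. As maps from $H^{-1}$ to $H^1$, they satisfy
\begin{equation}\label{res}
G_\lambda-R_\lambda=G_\lambda\V R_\lambda=R_\lambda\V G_\lambda.
\end{equation}
Their kernels are positive and increase to those of $G$ and $R$ as $\lambda\downarrow0$. If $u\in H^1$, the functions $\mathbf 1_{\{W\leq k\}}\V u\in L^2$ converge to $\V u$ in $H^{-1}$, and likewise for $W|u|$. Hence the resolvents act on $\V u$ through their kernels, and the $L^p$ estimates below apply to such functions by Fatou's lemma.

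Let $1<p<\kappa$, so that $\frac12\leq\theta<1$, and let $f\in L^2\cap L^p$. By \eqref{res},
$$W^\theta|R_\lambda f|\leq\big(I+W^\theta RW^{1-\theta}\big)\big(W^\theta|G_\lambda f|\big).$$
Lemma \ref{green} and \eqref{halves} therefore give, uniformly in $\lambda>0$,
\begin{equation}\label{right}
\|W^\theta R_\lambda\|_{p,p}\lesssim\|W^\theta G_\lambda\|_{p,p}\lesssim\int_0^\infty e^{-\lambda t}\omega(t)^\theta\,dt.
\end{equation}
Writing $e^{-s\Delta}=e^{-s\Delta/2}e^{-s\Delta/2}$, we also get from (a) and \eqref{halves}
\begin{equation}\label{left}
\|\Delta^{1/2}G_\lambda W^{1-\theta}\|_{p,p}\lesssim\int_0^\infty e^{-\lambda s}s^{-1/2}\omega(s)^{1-\theta}\,ds.
\end{equation}

The operator $\Delta$ is injective because $\mu(M)=\infty$. So is $L$. Indeed, if $Lu=0$ then $u=\lambda R_\lambda u$, and \eqref{right} with $p=2$ gives $\|W^{1/2}u\|_2\lesssim\lambda^{1/2}\|u\|_2$ for all $\lambda>0$. Hence $\V u=0$, so $\Delta u=0$ and $u=0$.

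\medskip

{\em Step 2: boundedness for $1<p<\kappa$.} Consider
$$E=\frac1\pi\int_0^\infty\Delta^{1/2}(G_\lambda-R_\lambda)\,\frac{d\lambda}{\sqrt\lambda}.$$
By \eqref{res}, the norm of $\Delta^{1/2}(G_\lambda-R_\lambda)$ on $L^p$ is at most the product of \eqref{right} and \eqref{left}. Since $\frac12\leq\theta<1$,
$$\int_0^\infty e^{-\lambda(s+t)}\,\frac{d\lambda}{\sqrt\lambda}=\sqrt{\frac\pi{s+t}}\leq\sqrt\pi\,s^{\frac12-\theta}\,t^{\theta-1}.$$
As $t\omega(t)=\min(t,t^{-1})^\delta$, it follows that
$$\int_0^\infty\|\Delta^{1/2}(G_\lambda-R_\lambda)\|_{p,p}\,\frac{d\lambda}{\sqrt\lambda}\lesssim\int_0^\infty\big(s\omega(s)\big)^{1-\theta}\frac{ds}s\int_0^\infty\big(t\omega(t)\big)^{\theta}\frac{dt}t<\infty.$$
Thus $E$ is bounded on $L^p$ for all $p\in(1,\kappa)$, and in particular on $L^2$.

The functions $\psi_k(x)=\frac1\pi\int_{1/k}^k\frac{\sqrt x}{x+\lambda}\frac{d\lambda}{\sqrt\lambda}$ increase to $1$ on $(0,\infty)$. For $u\in H^1$, injectivity and the spectral theorem give $\psi_k(L)u\to u$ in $H^1$, and
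$$EL^{1/2}u=\lim_{k\to\infty}\big(\psi_k(\Delta)L^{1/2}u-\Delta^{1/2}\psi_k(L)u\big)=L^{1/2}u-\Delta^{1/2}u.$$
On the range of $L^{1/2}$, which is dense in $L^2$, the Riesz transform $dL^{-1/2}$ therefore coincides with
$$T=d\Delta^{-1/2}(I-E).$$
This operator is bounded on $L^p$, by (b) if $1<p\leq2$ and by hypothesis if $2<p<\kappa$.

\medskip

{\em Step 3: unboundedness for $p\geq\kappa$.} Suppose that $T$ is bounded on $L^p$ for some $p\geq\kappa$. By interpolation with $L^2$, it is bounded on $L^\kappa$. By Step 2 it is bounded on $L^{\kappa'}$, because $\kappa'<2$. Hence $TT^*$ is bounded on $1$-forms in $L^\kappa$.

Let $\varphi\in C_0^\infty(M)$. For $u\in H^1$ we have $TL^{1/2}u=du$, so $\langle L^{1/2}u,T^*d\varphi\rangle=\langle u,\Delta\varphi\rangle$. This means that $T^*d\varphi\in H^1$ and $L^{1/2}T^*d\varphi=\Delta\varphi$. Using also $\Delta\varphi=(L+\lambda)\varphi-\lambda\varphi-\V\varphi$, we compute $dR_\lambda\Delta\varphi$ in two ways:
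$$T(I-\lambda R_\lambda)T^*d\varphi=dR_\lambda\Delta\varphi=d\big(\varphi-\lambda R_\lambda\varphi-R_\lambda(\V\varphi)\big).$$
Let $\lambda\downarrow0$. Then $\lambda R_\lambda\to0$ strongly on $L^2$, since $L$ is injective. Also $R_\lambda(\V\varphi)\to R(\V\varphi)$ boundedly almost everywhere, since $R(W)\in L^\infty$. Thus, in the sense of distributions,
$$dR(\V\varphi)=(I-TT^*)\,d\varphi.$$
Apply this to the functions $\varphi_k$ of \eqref{cutoff}, for the exponent $\kappa$. The right-hand side tends to $0$ in $L^\kappa$, while $R(\V\varphi_k)\to R(\V)$ boundedly almost everywhere. So $R(\V)$ is a constant $c$.

Finally, apply the first identity of \eqref{res} to $\V\varphi_k$, and let $\lambda\downarrow0$, then $k\to\infty$. Since $G(W)$ and $R(W)$ are in $L^\infty$, dominated convergence gives $G(\V)-R(\V)=G\big(\V R(\V)\big)$, that is,
$$(1-c)\,G(\V)=c.$$
This excludes $c=1$, so $G(\V)$ is constant. Then $\V=\Delta G(\V)=0$ in the sense of distributions, a contradiction.
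\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} J.~Assaad, E.M.~Ouhabaz, Riesz transforms of Schr\"odinger operators on manifolds, {\em J. Geom. Anal.} {\bf 22} (2012), 1108--1136.

\bibitem{Ca} G.~Carron, Riesz transform on manifolds with quadratic curvature decay, {\em Rev. Mat. Iberoam.} {\bf 33} (2017), 749--788; arXiv:1403.6278.

\bibitem{CMO} P.~Chen, J.~Magniez, E.M.~Ouhabaz, Riesz transforms on non-compact manifolds, arXiv:1411.0137.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li, H.-Q.~Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem{Ch} Z.-Q.~Chen, Gaugeability and conditional gaugeability, {\em Trans. Amer. Math. Soc.} {\bf 354} (2002), 4639--4679.

\bibitem{CZ} K.L.~Chung, Z.~Zhao, {\em From Brownian motion to Schr\"odinger's equation}, Springer, Berlin, 1995.

\bibitem{C} T.~Coulhon, Dimension \`a l'infini d'un semi-groupe analytique, {\em Bull. Sci. Math.} {\bf 114} (1990), 485--500.

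\bibitem{CDS} T.~Coulhon, B.~Devyver, A.~Sikora, Gaussian heat kernel estimates: from functions to forms, {\em J. Reine Angew. Math.} {\bf 761} (2020), 25--79; arXiv:1606.02423.

\bibitem{CD} T.~Coulhon, N.~Dungey, Riesz transform and perturbation, {\em J. Geom. Anal.} {\bf 17} (2007), 213--226.

\bibitem{CDu} T.~Coulhon, X.T.~Duong, Riesz transforms for $1\leq p\leq2$, {\em Trans. Amer. Math. Soc.} {\bf 351} (1999), 1151--1169.

\bibitem{D} B.~Devyver, Heat kernel and Riesz transform of Schr\"odinger operators, {\em Ann. Inst. Fourier} {\bf 69} (2019), 457--513. Statement numbers refer to arXiv:1503.00510 (March 2015).

\bibitem{G} A.~Grigor'yan, Heat kernels on weighted manifolds and applications, {\em Contemp. Math.} {\bf 398} (2006), 93--191.

\bibitem{GuH} C.~Guillarmou, A.~Hassell, Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds I, {\em Math. Ann.} {\bf 341} (2008), 859--896.

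\bibitem{LS} V.~Liskevich, Yu.~Semenov, Two-sided estimates of the heat kernel of the Schr\"odinger operator, {\em Bull. London Math. Soc.} {\bf 30} (1998), 596--603.

\bibitem{SC} L.~Saloff-Coste, {\em Aspects of Sobolev-type inequalities}, Cambridge University Press, Cambridge, 2002.

\bibitem{S} B.~Simon, Schr\"odinger semigroups, {\em Bull. Amer. Math. Soc.} {\bf 7} (1982), 447--526.

\bibitem{St} E.M.~Stein, {\em Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, Princeton, 1970.

\bibitem{T} M.~Takeda, Gaussian bounds of heat kernels for Schr\"odinger operators on Riemannian manifolds, {\em Bull. London Math. Soc.} {\bf 39} (2007), 85--94.

\end{thebibliography}
\end{document}
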